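\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hol}{\dot{\mathscr{C}}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\car}[2]{\|#1\|_{**}^{(#2)}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sharp conditions for Dirichlet problems in $\R^n_+$]{Necessary and sufficient conditions for the generalized H\"older and Morrey-Campanato Dirichlet problems in the upper-half space}
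\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35J57, 42B37. Secondary: 35C15, 42B35.}
\keywords{Dirichlet problem, growth function, generalized H\"older space, generalized Morrey-Campanato space, Shapiro-Lopatinskii condition, Fatou type theorem}

\begin{abstract}
We characterize the homogeneous second-order constant coefficient systems $L$ and the growth functions $\omega$ for which the Dirichlet problems in $\R^n_+$ with generalized H\"older or Morrey-Campanato data are well-posed. The system must be elliptic and satisfy the Shapiro-Lopatinskii condition, and the largest quasi-concave minorant of $\omega$ must satisfy a Zygmund condition. No Dini condition is needed, except when solutions are measured by a pointwise gradient bound. In that case uniqueness is equivalent to a square Dini condition. We find the norm of the solution operator up to constants independent of $\omega$. When the Zygmund condition fails and $\omega$ is sublinear, we describe exactly the data that admit a solution.
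\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine exactly when the generalized H\"older and Morrey-Campanato Dirichlet problems of Mar\'in, Martell and Mitrea \cite{MMM} are well-posed. We first fix the notation.

Let $n\ge2$, $M\ge1$ and $d:=n-1$. Points of $\R^n_+$ are written $(x,t)$ with $x\in\R^d$ and $t>0$, so that $\partial_n=\partial_t$. Consider
\begin{equation}\label{L}
L=\sum_{j,k=1}^nA_{jk}\partial_j\partial_k,\qquad A_{jk}\in\C^{M\times M},
\end{equation}
and put $L(\zeta):=\sum A_{jk}\zeta_j\zeta_k$ for $\zeta\in\C^n$. No ellipticity is assumed. A \emph{null-solution} is a function $u\in\mathscr C^\infty(\R^n_+,\C^M)$ with $Lu=0$.

\begin{definition}
The system $L$ is \emph{regularly elliptic} if
\begin{itemize}
\item[(E)] $\det L(\zeta)\ne0$ for all $\zeta\in\R^n\setminus\{0\}$, and
\item[(SL)] for all $\xi\in\R^d\setminus\{0\}$ and $\eta\in\C^M$, the equation $L(i\xi,\partial_t)v=0$ has exactly one bounded solution on $[0,\infty)$ with $v(0)=\eta$.
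\end{itemize}
\end{definition}

Here (SL) is the Shapiro-Lopatinskii condition. Every Legendre-Hadamard elliptic system is regularly elliptic, but not conversely (Example~\ref{ex}). A regularly elliptic system has an Agmon-Douglis-Nirenberg Poisson kernel $K(x,t)=P_t(x)$, recalled in Lemma~\ref{kernel}.

A \emph{growth function} is a non-decreasing $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0^+)=0$. Cubes $Q\subset\R^d$ have sides parallel to the axes, $\ell(Q)$ is the side-length, and $f_Q$ is the mean of $f$ on $Q$. The spaces $\Hol^\omega$ (on $\R^d$ or $\R^n_+$) and $\E^{\omega,p}$ (on $\R^d$, with $1\le p<\infty$) consist of the $\C^M$-valued functions for which, respectively,
\[
[f]_\omega:=\sup_{X\neq Y}\frac{|f(X)-f(Y)|}{\omega(|X-Y|)},\qquad
\|f\|_{\omega,p}:=\sup_Q\frac1{\omega(\ell(Q))}\Big(\fint_Q|f-f_Q|^p\Big)^{1/p}
\]
is finite. Put $S_Qu(x):=\big(\int_0^{\ell(Q)}|\nabla u(x,t)|^2\,t\,dt\big)^{1/2}$ and, for $0<q<\infty$,
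\[
\car{u}{\omega,q}:=\sup_Q\frac{1}{\omega(\ell(Q))}\Big(\fint_Q(S_Qu)^q\Big)^{1/q},\qquad
\car{u}{\omega,\infty}:=\sup_{(x,t)\in\R^n_+}\frac{t\,|\nabla u(x,t)|}{\omega(t)}.
\]
For $\gamma\ge1$ we define $\car{u}{\omega,\exp_\gamma}$ by replacing the $L^q$ mean of $S_Qu$ with the Orlicz mean $\inf\{\lambda>0:\fint_Q(e^{(S_Qu/\lambda)^\gamma}-1)\le1\}$. Let $\cQ:=(0,\infty)\cup\{\exp_1,\exp_2\}$. The problems under study are
\begin{itemize}
\item[(H)] given $f\in\Hol^\omega(\R^d)$, find a null-solution $u$ with $[u]_\omega<\infty$ which tends to $f(x)$ at every boundary point $(x,0)$;
\item[(MC$_q$)] given $f\in\E^{\omega,p}$, find a null-solution $u$ with $\car{u}{\omega,q}<\infty$ whose nontangential limit is $f$ almost everywhere.
\end{itemize}
We call a problem \emph{uniquely solvable} if it has exactly one solution for each datum.

If $\liminf_{t\to0^+}\omega(t)/t=0$, both spaces of data contain only constants (see the proof of Lemma~\ref{reg}). We exclude this degenerate case throughout. Then
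\[
\omega_*(t):=t\inf_{0<s\le t}\frac{\omega(s)}{s}
\]
is again a growth function. Three conditions on it will appear:
\begin{align}
&Z_\omega:=\sup_{t>0}\frac{t}{\omega_*(t)}\int_t^\infty\omega_*(s)\,\frac{ds}{s^2}<\infty,\tag{Z}\label{Z}\\
&\int_0^1\omega_*(s)^2\,\frac{ds}{s}<\infty,\tag{S}\label{S}\\
&\sup_{t>0}\frac1{\omega_*(t)}\int_0^t\omega_*(s)\,\frac{ds}{s}<\infty.\tag{D}\label{D}
\end{align}
Clearly \eqref{D} implies \eqref{S}. Unless stated otherwise, the constants $c$, $C$ and those implicit in $\approx$ depend only on $L,n,p,q$, and not on $\omega$.

\begin{theorem}\label{main}
Let $L$ be any system as in \eqref{L}, let $\omega$ be a growth function, and fix $p\in[1,\infty)$ and $q\in\cQ$.
\begin{enumerate}
\item Problem {\rm(H)} is uniquely solvable if and only if $L$ is regularly elliptic and \eqref{Z} holds. In that case
\[
C^{-1}[f]_\omega\le[u]_\omega\le CZ_\omega[f]_\omega .
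\]
\item Problem {\rm(MC$_q$)} is uniquely solvable if and only if $L$ is regularly elliptic and \eqref{Z} holds. In that case
\[
C^{-1}\|f\|_{\omega,p}\le\car{u}{\omega,q}\le CZ_\omega\|f\|_{\omega,p}.
\]
\item Problem {\rm(MC$_\infty$)} is uniquely solvable if and only if $L$ is regularly elliptic and both \eqref{Z} and \eqref{S} hold. In that case $\car{u}{\omega,\infty}\le CZ_\omega\|f\|_{\omega,p}$, and a reverse estimate $\|f\|_{\omega,p}\le C_\omega\car{u}{\omega,\infty}$ holds for all $f$ if and only if \eqref{D} holds.
\item $\Hol^\omega(\R^d)=\E^{\omega,p}$, up to modification on null sets, if and only if \eqref{D} holds.
\end{enumerate}
Whenever one of the problems in {\rm(a)--(c)} is uniquely solvable, its solution is $u(\cdot,t)=P_t*f$, and the norm of the map $f\mapsto u$ is $\approx Z_\omega$.
\end{theorem}

Let us compare this with earlier work. The main result of \cite{MMM}, Theorem~1.4 there, gives well-posedness, two-sided estimates and the equality in (d) for Legendre-Hadamard systems. It assumes that $\omega$ itself satisfies the inequalities in \eqref{Z} and \eqref{D}, which forces $\omega_*$ to be comparable to $\omega$. For the same systems, \cite[Theorem~6.1]{MMM} gives the sufficiency in (a). Also, \cite[Theorem~6.2]{MMM} solves (MC$_q$) under \eqref{Z} and the Dini condition $\int_0^1\omega(s)\,ds/s<\infty$, but its lower bound controls $f$ only in a larger space. Theorem~\ref{main} removes the Dini condition, gives the lower bound in the correct space, enlarges the class of systems, and shows that every remaining hypothesis is necessary. It also replaces the factors $Z_\omega^2$ and $Z_\omega^4$ of \cite[Section~4]{MMM} by the optimal $Z_\omega$, and $\exp_1$ by $\exp_2$. The last exponent is optimal unless \eqref{D} holds (Proposition~\ref{gamma}).

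The BMO and power cases are treated in \cite{FJN,MMMM}. For real scalar operators in rough domains see \cite{CHMPZ}, where \eqref{D} and a strengthening of \eqref{Z} are assumed. The recent paper \cite{DMMM} studies the half-space for Legendre-Hadamard systems and for reflection invariant systems satisfying (E). Carleson measure descriptions of $\E^{\omega,1}$ for regular growth functions go back to Smith \cite{Sm}; see also \cite{HSV}. Conditions \eqref{Z} and \eqref{D} are those of Bari and Stechkin \cite{BS}. Item (d) is essentially due to Spanne \cite{Sp} and is included for completeness. Condition \eqref{S} is the classical threshold for the existence of singular measures of prescribed smoothness \cite{SZ,Sh,Ka}.

For an illustration, take $\omega(t)=(\log(e+1/t))^{-\beta}$ with $\beta>0$. Since $\omega(\lambda t)\le(1+\log\lambda)^\beta\omega(t)$ for $\lambda\ge1$, the functions $\omega$ and $\omega_*$ are comparable and \eqref{Z} holds, while \eqref{D} fails. For regularly elliptic $L$, problem (MC$_q$) with $q\in\cQ$ is therefore well-posed with two-sided estimates for every $\beta>0$. Problem (MC$_\infty$) is uniquely solvable exactly when $\beta>1/2$. For $\omega(t)=\min\{t,\sqrt t\}$ the two spaces of data coincide, yet none of the problems is uniquely solvable for any $L$.

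When \eqref{Z} fails we can still say which data admit a solution. Let $H(y):=\partial_tK(y,0)$ for $y\ne0$; this kernel is homogeneous of degree $-n$. Let $f_{x,r}$ be the mean of $f$ on the cube with center $x$ and side-length $r$, and set
\begin{gather*}
H_{r,R}f(x):=\int_{r<|y|<R}H(y)\big(f(x-y)-f_{x,r}\big)\,dy,\\
\cH_\omega(f):=\sup_{x\in\R^d}\ \sup_{0<r<R}\frac{r\,|H_{r,R}f(x)|}{\omega_*(r)}.
\end{gather*}
The next result assumes only that
\begin{equation}\label{sub}
\liminf_{t\to\infty}\omega(t)/t=0 .
\end{equation}
Without \eqref{sub}, the null-solutions $u=t\eta$ rule out uniqueness in all our problems.

\begin{theorem}\label{traces}
Let $L$ be regularly elliptic, let $\omega$ satisfy \eqref{sub}, and fix $p\in[1,\infty)$ and $q\in\cQ$.
\begin{enumerate}
\item Every null-solution with $\car{u}{\omega,q}<\infty$ has a nontangential limit almost everywhere, and this limit lies in $\E^{\omega,p}$. Problem {\rm(MC$_q$)} with datum $f$ has a solution if and only if $\cH_\omega(f)<\infty$. The solution is unique, and
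\[
\car{u}{\omega,q}\approx\|f\|_{\omega,p}+\cH_\omega(f).
\]
\item Problem {\rm(H)} with datum $f$ has a solution if and only if $\cH_\omega(f)<\infty$. The solution is unique, and $[u]_\omega\approx[f]_\omega+\cH_\omega(f)$.
\item Uniqueness holds in {\rm(MC$_\infty$)} if and only if \eqref{S} holds. In that case {\rm(MC$_\infty$)} has the same solvable data and the same solutions as {\rm(MC$_q$)}.
\end{enumerate}
\end{theorem}

The paper is arranged as follows. Section~\ref{s2} deals with growth functions. Section~\ref{s3} contains the properties of the Poisson kernel and a priori estimates for null-solutions. Solutions are constructed in Section~\ref{s4}. Section~\ref{s5} contains a Fatou-type theorem and a counterexample to uniqueness. In Section~\ref{s6} we show that regular ellipticity is necessary and prove the two theorems. A John-Nirenberg type lemma is proved in Appendix~\ref{app}.

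\section{Growth Functions and the Spaces of Boundary Data}\label{s2}

Call a growth function $\omega$ \emph{quasi-concave} if $\omega(t)/t$ is non-increasing. Such a function is subadditive and satisfies
\begin{equation}\label{qc}
\min\{1,s/t\}\,\omega(t)\le\omega(s)\le\max\{1,s/t\}\,\omega(t),\qquad s,t>0 .
\end{equation}

\begin{lemma}\label{reg}
Let $\omega$ be a growth function.
\begin{enumerate}
\item $\omega_*$ is the largest quasi-concave minorant of $\omega$, and \eqref{sub} holds if and only if $\omega_*(t)/t\to0$ as $t\to\infty$. In particular, \eqref{Z} implies \eqref{sub}.
\item $[\,\cdot\,]_\omega\le[\,\cdot\,]_{\omega_*}\le2[\,\cdot\,]_\omega$ on convex sets, and $\|f\|_{\omega,p}\approx\|f\|_{\omega_*,1}\le C[f]_\omega$.
\item If $\omega_*(t)\le\frac12\omega_*(\lambda t)$ for some $\lambda>1$ and all $t>0$, then \eqref{D} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula $\omega_*(t)=\inf_{\lambda\ge1}\lambda\,\omega(t/\lambda)$ shows that $\omega_*$ is non-decreasing. The rest of (a) follows from the definition and from $\omega_*(t)/t\le\int_t^\infty\omega_*(s)s^{-2}\,ds$. Item (c) follows by summing a geometric series.

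For (b), let $0<r\le|X-Y|$ and cut the segment $[X,Y]$ into at most $2|X-Y|/r$ pieces of length at most $r$. This gives $|f(X)-f(Y)|\le2[f]_\omega|X-Y|\,\omega(r)/r$. Taking the infimum over $r$ proves the first claim.

Next let $r\le\ell:=\ell(Q)$ and split $Q$ into $m^d$ equal cubes, where $m=\lceil2\ell/r\rceil$. Two of these cubes that touch lie in a cube of side-length $2\ell/m\le r$, so the means of $f$ on them differ by at most $C\omega(r)\|f\|_{\omega,1}$. Chaining gives $\fint_Q|f-f_Q|\le C\ell\,\|f\|_{\omega,1}\,\omega(r)/r$. Hence $\|f\|_{\omega_*,1}\le C\|f\|_{\omega,1}$. The BMO seminorm of $f$ relative to $Q$ is at most $\omega_*(\ell)\|f\|_{\omega_*,1}$, so the John-Nirenberg inequality \cite{JN} gives $\|f\|_{\omega,p}\le C\|f\|_{\omega_*,1}$. Finally, $\|f\|_{\omega_*,1}\le\sqrt d\,[f]_{\omega_*}$ by \eqref{qc}.
\end{proof}

\begin{lemma}\label{tele}
Let $\omega$ be quasi-concave and $\|f\|_{\omega,1}\le1$. For $x\in\R^d$ and $0<r\le R$ one has $|f_{x,R}-f_{x,r}|\le CR\,\omega(r)/r$, and
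\[
\int_{\R^d}\frac{|f(x-y)-f_{x,r}|}{(r+|y|)^{d+2}}\,dy\le C\,\frac{\omega(r)}{r^2},\qquad
\int_{\R^d}\frac{|f(x-y)-f_{x,r}|}{(r+|y|)^{d+1}}\,dy\le C\int_r^\infty\omega(s)\frac{ds}{s^2}.
\]
\end{lemma}

\begin{proof}
By telescoping, the mean of $|f-f_{x,r}|$ on a cube centered at $x$ with side-length in $[r,2^kr]$ is at most $C\sum_{j=0}^k\omega(2^jr)$. Since $\omega(2^jr)\le2^j\omega(r)$, the first claim follows. Summing over dyadic annuli bounds the two integrals by $C\sum_{j\ge0}\omega(2^jr)(2^jr)^{-2}$ and $C\sum_{j\ge0}\omega(2^jr)(2^jr)^{-1}$, respectively. The other claims follow.
\end{proof}

\section{Regularly Elliptic Systems and Their Solutions}\label{s3}

In Sections~\ref{s3}--\ref{s5} the system $L$ is regularly elliptic. In particular $A_{nn}$ is invertible, so for a null-solution $\partial_t^2u$ is a fixed linear combination, with matrix coefficients, of the $\partial_i\partial_ju$ with $i\le d$. We use the interior estimates for systems satisfying (E), see \cite[Chapter~11]{Mi}: if $Lu=0$ in $B(X,\rho)$, then
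\begin{equation}\label{int}
|\nabla^mu(X)|\le C_{m,r}\,\rho^{-m}\Big(\fint_{B(X,\rho)}|u|^r\Big)^{1/r},\qquad m\ge0,\quad 0<r<\infty .
\end{equation}

The kernel in the next lemma is that of \cite{ADN}. We give a proof because the factorization is needed later. Convolutions and Fourier transforms act in $x$ only.

\begin{lemma}\label{kernel}
There are smooth maps $\Lambda,\Gamma:\R^d\setminus\{0\}\to\C^{M\times M}$, positively homogeneous of degree one, with spectra in $\{\Re z<0\}$ and $\{\Re z>0\}$ respectively, such that
\begin{equation}\label{fact}
L(i\xi,z)=A_{nn}\big(z-\Gamma(\xi)\big)\big(z-\Lambda(\xi)\big).
\end{equation}
Let $K(\cdot,t)=P_t$ be the inverse Fourier transform of $e^{t\Lambda(\xi)}$. Then $K$ is smooth in $\overline{\R^n_+}\setminus\{0\}$, $LK=0$ in $\R^n_+$, and $\int P_t=I$. With $\rho:=t+|y|$, at the point $(y,t)$ one has
\begin{gather}
|\nabla^mK|\le C_m\rho^{-d-m},\qquad |K|\le Ct\rho^{-d-1},\label{K1}\\
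|\nabla_xK|+|\partial_tK-H\one_{\{|y|>t\}}|\le Ct\rho^{-d-2},\qquad|K-t\partial_tK|\le Ct^2\rho^{-d-2}.\label{K2}
\end{gather}
Moreover, $H\not\equiv0$.
\end{lemma}

\begin{proof}
Write $L(i\xi,z)=A_{nn}z^2+B_1(\xi)z+B_0(\xi)$ and regard $L(i\xi,\partial_t)v=0$ as a first-order system for $(v,v')$. By (E), its matrix has no imaginary eigenvalue, so its stable subspace depends smoothly on $\xi\ne0$. By (SL), this subspace is the graph of a matrix $\Lambda(\xi)$. The bounded solutions are therefore $e^{t\Lambda(\xi)}\eta$, and they decay. It follows that $A_{nn}\Lambda^2+B_1\Lambda+B_0=0$, which is \eqref{fact} with $\Gamma:=-A_{nn}^{-1}B_1-\Lambda$. Exactly $M$ zeros of $\det L(i\xi,\cdot)$ lie in $\{\Re z<0\}$, and they are the eigenvalues of $\Lambda$. The other $M$ are those of $\Gamma$. Homogeneity follows by scaling.

Cauchy's formula for the exponential when $|\xi|=1$, and homogeneity, give
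\begin{equation}\label{symb}
|\partial_\xi^\alpha e^{t\Lambda(\xi)}|+|\partial_\xi^\alpha e^{-t\Gamma(\xi)}|\le C_\alpha|\xi|^{-|\alpha|}e^{-ct|\xi|},\qquad t\ge0 .
\end{equation}
A derivative of $K$ of order $m$ has Fourier transform $a(\xi)e^{t\Lambda(\xi)}$, where $a$ is smooth and homogeneous of degree $m$. Its Littlewood-Paley piece at $|\xi|\approx2^j$ is thus bounded by $C_N2^{j(d+m)}(1+2^j\rho)^{-N}$ for every $N$. Summing over $j\in\mathbb Z$ gives the first bound in \eqref{K1}, and hence smoothness up to the boundary away from the origin.

As $t\to0^+$, $P_t\to\delta I$ in the sense of distributions, so $K(y,0)=0$ for $y\ne0$. The remaining bounds follow from Taylor's formula in $t$ if $|y|>t$, and from the first bound if $|y|\le t$. Letting $\xi\to0$ gives $\int P_t=I$.

Finally, away from the origin $H$ is the inverse Fourier transform of $\Lambda$. If $H\equiv0$, then $\Lambda$ is a homogeneous polynomial of degree one, so $\Lambda(-\xi)=-\Lambda(\xi)$. This contradicts the location of its spectrum.
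\end{proof}

Note that every derivative of $K$ of positive order has integral zero in $y$. By \eqref{K1}, $P_t$ is an approximate identity, with nontangential convergence at Lebesgue points.

\begin{lemma}\label{PL}
Let $w$ be a null-solution which is bounded on each strip $\R^d\times[a,b]$ with $0<a<b$. Suppose that $m(T):=\sup_{\R^d\times[1,T]}|w|$ satisfies $\liminf_{T\to\infty}m(T)/T=0$. Then $w(\cdot,s+t)=P_t*w(\cdot,s)$ for all $s,t>0$.
\end{lemma}

\begin{proof}
By \eqref{int}, all derivatives of $w$ are bounded on such strips. Let $\widehat\phi\in\mathscr C_c^\infty(\R^d\setminus\{0\})$, and let $\chi\in\mathscr C_c^\infty(\R^d\setminus\{0\})$ equal $1$ near $\operatorname{supp}\widehat\phi$. A symbol $a$ which is smooth off the origin acts on bounded functions with spectrum in $\operatorname{supp}\widehat\phi$ by convolution with the inverse Fourier transform of $\chi a$. Call this bounded operator $a(D)$.

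Put $v(t):=\phi*w(\cdot,t)$ and $z:=v'-\Lambda(D)v$. By \eqref{fact}, $z'=\Gamma(D)z$, so $z(t)=e^{-(T-t)\Gamma(D)}z(T)$. From \eqref{symb} and \eqref{int} we get
\[
\|z(t)\|_\infty\le C_\phi\, e^{-c_\phi(T-t)}\,m(2T),\qquad T\ge\max\{t,2\}.
\]
Letting $T\to\infty$ along a suitable sequence gives $z=0$. Thus $v(s+t)=P_t*v(s)$.

Fix $s$. Since $\phi$ is arbitrary, the bounded function $w(\cdot,s+t)-P_t*w(\cdot,s)$ has Fourier transform supported at the origin, so it is a constant $b(t)$. Being a null-solution, $b$ satisfies $A_{nn}b''=0$. Also $b(0^+)=0$ and $\liminf_{t\to\infty}|b(t)|/t=0$. Hence $b=0$.
\end{proof}

\begin{proposition}\label{apriori}
Let $\omega$ satisfy \eqref{sub}, let $q\in\cQ$, and let $u$ be a null-solution.
\begin{enumerate}
\item $\car{u}{\omega_*,\infty}\le C\min\big\{[u]_\omega,\car{u}{\omega,\infty},\car{u}{\omega,q}\big\}$. If the minimum is finite, then
\begin{equation}\label{rep}
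\nabla^2u(\cdot,s+t)=\nabla^2K(\cdot,t)*u(\cdot,s),\qquad s,t>0 .
\end{equation}
\item $\car{u}{\omega,q}\approx\car{u}{\omega_*,2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0<q<\infty$ we have the elementary inequalities
\begin{equation}\label{triv}
\car{u}{\omega,q}\le C\car{u}{\omega,\exp_1}\le C\car{u}{\omega,\exp_2}\le C\car{u}{\omega_*,\exp_2}.
\end{equation}
So in (a) we may take $q\in(0,\infty)$, and we may assume that the minimum is $1$.

We claim that $t|\nabla u(x,t)|\le C\omega(2t)$. This is clear if $\car{u}{\omega,\infty}=1$. If $[u]_\omega=1$, apply \eqref{int} to $u-u(x,t)$. If $\car{u}{\omega,q}=1$, apply \eqref{int} to $\nabla u$ in $B((x,t),t/2)$ with $r=\min\{q,2\}$. Together with H\"older's inequality in $t$, this gives $(t|\nabla u(x,t)|)^r\le C\fint_Q(S_Qu)^r$, where $Q$ has center $x$ and side-length $2t$. The claim follows.

Lemma~\ref{PL} now applies to each $\partial_ju$, so $\nabla u(\cdot,s+t)=P_t*\nabla u(\cdot,s)$. Consequently
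\[
\|\nabla u(\cdot,t)\|_\infty\le C\inf_{s\le t}\frac{\omega(2s)}{s}\le C\,\frac{\omega_*(t)}{t}.
\]
Since $u(\cdot,s)$ grows at most linearly, an integration by parts gives \eqref{rep} for the derivatives $\partial_i\partial_j$ with $i\le d$. The equations $Lu=0$ and $LK=0$ then give it for $\partial_t^2$.

For (b), by \eqref{triv} it suffices to show that $\car{u}{\omega,q}=1$, with $0<q<\infty$, implies $\car{u}{\omega_*,\exp_2}\le C$. Given $Q$ and $r\le\ell:=\ell(Q)$, split $Q$ into equal cubes $R$ with $r/2<\ell(R)\le r$. By (a), $S_Qu\le S_Ru+C\ell\,\omega(r)/r$ on each $R$. Taking $L^q$ means and then the infimum over $r$ gives $\car{u}{\omega_*,q}\le C$.

By (a) and \eqref{int} we also have $t|\nabla u|+t^2|\nabla^2u|\le C\omega_*(\ell)$ for $t\le\ell$. These two bounds and Chebyshev's inequality show that, for a large constant $C_1$, the function
\[
h(x,t):=\frac{t^2|\nabla u(x,t)|^2}{C_1\,\omega_*(\ell)^2}
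\]
satisfies the hypotheses of Lemma~\ref{JNlem} on $Q$. Hence $(S_Qu/\omega_*(\ell))^2$ has exponentially decaying distribution on $Q$, uniformly in $Q$. This is the desired estimate.
\end{proof}

Under \eqref{sub}, Lemma~\ref{reg} and Proposition~\ref{apriori} allow us to replace $\omega$ by $\omega_*$ in all the problems, and to take $p=1$ and $q\in\{2,\infty\}$. Accordingly, \emph{in Sections~\ref{s4} and~\ref{s5} we assume that $\omega$ is quasi-concave and that $\omega(t)/t\to0$ as $t\to\infty$.}

\section{Existence Results}\label{s4}

The Poisson integral of a function $f\in\E^{\omega,1}$ may diverge, so we use the modified integral
\[
\cP f(x,t):=\int_{\R^d}\big[K(x-y,t)-tH(-y)\one_{\{|y|>1\}}\big]f(y)\,dy .
\]

\begin{lemma}\label{mod}
If $f\in\E^{\omega,1}$, then $\cP f$ is a null-solution with nontangential limit $f$ almost everywhere, and $\nabla^2\cP f=\nabla^2K*f$. For $x\in\R^d$ and $0<t<T$,
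\begin{align}
|\nabla_x\cP f(x,t)|+t|\nabla^2\cP f(x,t)|&\le C\|f\|_{\omega,1}\,\omega(t)/t,\label{P1}\\
|\partial_t\cP f(x,t)-\partial_t\cP f(x,T)-H_{t,T}f(x)|&\le C\|f\|_{\omega,1}\,\omega(t)/t.\label{P2}
\end{align}
\end{lemma}

\begin{proof}
Assume $\|f\|_{\omega,1}\le1$. By Lemma~\ref{tele}, $(1+|y|)^{-d-2}f(y)$ is integrable. Let $(x,t)$ range over a bounded set and let $|y|$ be large. By \eqref{K1} and Taylor's formula at $(-y,0)$, the expression in brackets is $O(t|y|^{-d-2})$ and its derivatives in $(x,t)$ are $O(|y|^{-d-2})$. We may therefore differentiate under the integral sign. Moreover, locally $\cP f$ differs by $O(t)$ from the Poisson integral of $f$ restricted to a large ball. This proves the qualitative claims.

The kernels $\nabla_xK$ and $\nabla^2K$ have integral zero, so \eqref{P1} follows from \eqref{K1}, \eqref{K2} and Lemma~\ref{tele}.

Put $e_t(y):=\partial_tK(y,t)-H(y)\one_{\{|y|>t\}}$. Since $\partial_tK$ has integral zero, the left side of \eqref{P2} equals
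\[
\Big|\int_{\R^d}(e_t-e_T)(y)\big(f(x-y)-f_{x,t}\big)\,dy\Big|.
\]
By \eqref{K2} and Lemma~\ref{tele}, the term with $e_t$ is at most $C\omega(t)/t$. The term with $e_T$ is at most $C\omega(T)/T+C|f_{x,T}-f_{x,t}|/T\le C\omega(t)/t$.
\end{proof}

\begin{proposition}\label{exist}
Let $f\in\E^{\omega,1}$ and suppose that $A:=\|f\|_{\omega,1}+\cH_\omega(f)<\infty$. There is $\eta\in\C^M$ such that $u:=\cP f-t\eta$ has the following properties.
\begin{enumerate}
\item $\car{u}{\omega,\infty}+\car{u}{\omega,2}\le CA$.
\item If $f\in\Hol^\omega$, then $u$ solves {\rm(H)} and $[u]_\omega\le C([f]_\omega+\cH_\omega(f))$.
\item If \eqref{Z} holds, then $u(\cdot,t)=P_t*f$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{P2}, $|\partial_t\cP f(x,t)-\partial_t\cP f(x,T)|\le CA\,\omega(t)/t$ for $T>t$. Hence $\eta:=\lim_{T\to\infty}\partial_t\cP f(x,T)$ exists, and it is independent of $x$ by \eqref{P1}. Letting $T\to\infty$ and using \eqref{P1} again gives $\car{u}{\omega,\infty}\le CA$.

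Fix $Q$ and put $\ell:=\ell(Q)$, $f_1:=(f-f_{2Q})\one_{2Q}$, $u_1:=P_t*f_1$ and $u_2:=u-u_1$. By Plancherel's theorem, \eqref{symb} and Lemma~\ref{reg},
\[
\iint_{\R^n_+}|\nabla u_1|^2\,t\,dx\,dt\le C\|f_1\|_{L^2}^2\le CA^2\omega(\ell)^2|Q| .
\]
On the other hand, $\nabla^2u_2=\nabla^2K*\big((f-f_{2Q})\one_{\R^d\setminus2Q}\big)$. Lemma~\ref{tele} therefore gives $|\nabla^2u_2|\le CA\,\omega(\ell)/\ell^2$ on $Q\times(0,\ell]$. At height $\ell$, both $|\nabla u|$ and $|\nabla u_1|$ are at most $CA\,\omega(\ell)/\ell$. Integrating downwards, we obtain $|\nabla u_2|\le CA\,\omega(\ell)/\ell$ on $Q\times(0,\ell]$. This proves (a).

For (b), put $A':=[f]_\omega+\cH_\omega(f)$. The terms linear in $t$ cancel in $u-t\partial_tu$, so
\[
u(x,t)-t\partial_tu(x,t)-f(x)=\int_{\R^d}(K-t\partial_tK)(y,t)\big(f(x-y)-f(x)\big)\,dy .
\]
By \eqref{K2} and \eqref{qc}, the right side is at most $C[f]_\omega\,\omega(t)$ in size. Thus $|u(x,t)-f(x)|\le CA'\omega(t)$, which gives the boundary condition. Now let $X=(x,t)$, $Y=(y,s)$ and $r:=|X-Y|$. If $s,t\ge r$, the gradient bound gives $|u(X)-u(Y)|\le CA'\omega(r)$. Otherwise $s,t\le2r$, and the same estimate follows by passing through $f(x)$ and $f(y)$.

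If \eqref{Z} holds, then $P_t*f$ converges absolutely by Lemma~\ref{tele}, and it differs from $\cP f$ by $t$ times a constant vector. Also $|\partial_t(P_t*f)|\le CA\int_t^\infty\omega(s)s^{-2}\,ds\to0$ as $t\to\infty$. This proves (c).
\end{proof}

A single datum detects whether \eqref{Z} holds.

\begin{lemma}\label{test}
If \eqref{Z} holds, then $\cH_\omega(f)\le CZ_\omega\|f\|_{\omega,1}$ for all $f$. Whether or not \eqref{Z} holds, there is $f_0$ with $[f_0]_\omega\le C$ and $Z_\omega\le C(1+\cH_\omega(f_0))$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{tele}. Since $H\not\equiv0$, there is a unit vector $\eta$ with $c_0:=\int_{S^{d-1}}|H(\theta)^*\eta|^2\,d\theta>0$. Set $f_0(0):=0$ and
\[
f_0(y):=\omega(|y|)\,H(-y/|y|)^*\eta,\qquad y\ne0 .
\]
For $0<|y|\le|z|$, subadditivity and \eqref{qc} give
\[
|f_0(y)-f_0(z)|\le C\omega(|y-z|)+C\omega(|y|)\min\Big\{1,\frac{|y-z|}{|y|}\Big\}\le C\omega(|y-z|).
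\]
So $[f_0]_\omega\le C$. We have $|(f_0)_{0,r}|\le C\omega(r)$ and $\int_{|y|>r}|H|\le C/r$. Polar coordinates then yield
\[
\Big|\langle H_{r,R}f_0(0),\eta\rangle-c_0\int_r^R\omega(s)\frac{ds}{s^2}\Big|\le C\,\frac{\omega(r)}{r}.
\]
It remains to let $R\to\infty$.
\end{proof}

\section{A Fatou-Type Result, Uniqueness and Non-Uniqueness}\label{s5}

In \cite{MMM} the boundary trace of a solution is obtained from its uniform continuity, which is where the Dini condition enters. We use a local $L^2$ estimate instead. The integration by parts in $t$ behind it is a familiar device for bounding solutions by their square functions; compare \cite{KKPT}.

\begin{proposition}\label{fatou}
Let $u$ be a null-solution satisfying one of the following conditions:
\[
{\rm(i)}\ \car{u}{\omega,2}<\infty;\qquad{\rm(ii)}\ [u]_\omega<\infty;\qquad{\rm(iii)}\ \car{u}{\omega,\infty}<\infty\text{ and \eqref{S} holds}.
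\]
Then $u$ has a nontangential limit $f$ almost everywhere, and $u=\cP f-t\eta$ for some $\eta\in\C^M$. In case {\rm(i)}, $\|f\|_{\omega,1}\le C\car{u}{\omega,2}$. In case {\rm(ii)}, $[f]_\omega\le[u]_\omega$.
\end{proposition}

\begin{proof}
Assume first that $\car{u}{\omega,2}=1$. Let $Q$ have center $x_Q$ and side-length $\ell$. We claim that
\begin{equation}\label{local}
\Big(\fint_Q|u(x,\varepsilon)-u(x_Q,\ell+\varepsilon)|^2\,dx\Big)^{1/2}\le C\omega(\ell),\qquad0<\varepsilon\le\ell .
\end{equation}
Take $\phi\in\mathscr C_c^\infty(B(0,1))$ with $\int\phi=1$, and put
\[
U(x,t):=\int_{\R^d}\phi(y)\,u(x-ty,t+\varepsilon)\,dy .
\]
By Taylor's formula,
\begin{equation}\label{taylor}
u(x,\varepsilon)=U(x,\ell)-\ell\,\partial_tU(x,\ell)+\int_0^\ell t\,\partial_t^2U(x,t)\,dt .
\end{equation}
For $x\in Q$, Proposition~\ref{apriori}(a) shows that $U(x,\ell)-\ell\,\partial_tU(x,\ell)$ differs from $u(x_Q,\ell+\varepsilon)$ by at most $C\omega(\ell)$.

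We now compute $\partial_t^2U$ and use the equation to eliminate $\partial_n^2u$. There are matrix polynomials $\pi_{ij}$, depending only on $L$, such that
\[
\partial_t^2U(x,t)=\sum_{i\le d,\ j\le n}\int\phi(y)\,\pi_{ij}(y)\,(\partial_i\partial_ju)(x-ty,t+\varepsilon)\,dy .
\]
An integration by parts in $y_i$ gives
\[
t\,\partial_t^2U(x,t)=\sum_{j\le n}\int\Theta_j(y)\,(\partial_ju)(x-ty,t+\varepsilon)\,dy,\qquad\Theta_j:=\sum_{i\le d}\partial_i(\phi\pi_{ij}).
\]
Each $\Theta_j$ is smooth, is supported in the unit ball, and has integral zero. Hence $\sup_\xi\int_0^\infty|\widehat\Theta_j(t\xi)|^2\,dt/t<\infty$. For $x\in Q$ and $t\le\ell$, only the values of $\nabla u$ above $3Q$ are involved. By Plancherel's theorem and the Cauchy-Schwarz inequality in $t$, the squared $L^2(Q)$ norm of the integral in \eqref{taylor} is at most
\[
C\int_{3Q}\int_0^\ell|\nabla u(x,t+\varepsilon)|^2\,t\,dt\,dx\le C\int_{3Q}(S_{3Q}u)^2\le C\omega(\ell)^2|Q| .
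\]
This proves \eqref{local}.

Apply \eqref{local} to unit cubes, and note that $\nabla u$ is bounded on $\{t\ge1\}$. It follows that the functions $u(\cdot,\varepsilon)$, $0<\varepsilon\le1$, are bounded in $L^2(\R^d,(1+|x|)^{-d-3}dx)$. Choose $\varepsilon_j\to0$ so that $u(\cdot,\varepsilon_j)$ converges weakly in this space, say to $f$. By \eqref{local} and weak lower semicontinuity, $\|f\|_{\omega,2}\le C$.

By \eqref{K1}, convolution with $\nabla^2K(\cdot,t)$, evaluated at a point, is a bounded functional on this weighted space. So \eqref{rep} with $s=\varepsilon_j$ gives, in the limit,
\[
\nabla^2u=\nabla^2K*f=\nabla^2\cP f .
\]
Thus $u=\cP f+a(x)-t\eta$ with $a$ affine, and $u$ has nontangential limit $f+a$ almost everywhere. Weak limits and almost everywhere limits agree, so $a=0$. This settles (i).

In case (ii), $u(\cdot,\varepsilon)$ converges uniformly to a function $f$ with $[f]_\omega\le[u]_\omega$, and the preceding paragraph applies unchanged.

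In case (iii), put $W(t):=\big(\int_0^t\omega(s)^2\,ds/s\big)^{1/2}$. This is a growth function, and
\[
\frac{W(t)^2}{t^2}=\int_0^1\Big(\frac{\omega(\sigma t)}{t}\Big)^2\frac{d\sigma}{\sigma}
\]
decreases to $0$ as $t\to\infty$ by dominated convergence. Since $\car{u}{W,2}\le\car{u}{\omega,\infty}$, case (i) applies with $W$ in place of $\omega$.
\end{proof}

Condition \eqref{S} cannot be weakened. The measure constructed below is a smooth version of Kahane's stopped random walk \cite{Ka}.

\begin{proposition}\label{nonuniq}
If \eqref{S} fails, there is a null-solution $u\not\equiv0$ with $\car{u}{\omega,\infty}<\infty$ whose nontangential limit is zero almost everywhere.
\end{proposition}

\begin{proof}
\emph{Step 1: a singular measure.} For $k\ge0$ let $a_k:=\omega(2^{-k})$ and $b_k:=a_k-\frac12a_{k-1}$, with the convention $a_{-1}=b_{-1}=0$. Then $0\le b_k\le a_k\to0$ and
\begin{equation}\label{ab}
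\sum_{j=0}^k2^jb_j=2^ka_k .
\end{equation}
Since $\sum a_k^2=\infty$, Young's convolution inequality and \eqref{ab} give $\sum b_k^2=\infty$. In the same way, $c_k:=b_k-\frac12b_{k-1}$ satisfies $\sum c_k^2=\infty$.

Let $h(y):=\frac12\sin2\pi y-\frac14\sin4\pi y$. Then $|h|\le1$, $\int_0^1h=0$, and $h,h',h''$ vanish at the integers. Define functions on $\R$ by
\[
F_0:=1,\qquad F_{k+1}:=F_k+g_k,\qquad g_k(y):=b_k\one_{E_k}(y)\,h(2^ky),
\]
where $E_k$ is the union of the dyadic intervals of length $2^{-k}$ on which $F_k\ge b_k$. Then $F_k\ge0$ and $g_k\in\mathscr C^2$, with $|g_k^{(m)}|\le C2^{km}b_k$ for $m\le2$. The primitive $G_k(y):=\int_0^yg_k$ vanishes on $2^{-k}\mathbb Z$ and satisfies $|G_k|\le2^{-k}b_k$. Hence $\int_0^yF_k$ converges uniformly to a continuous non-decreasing function $G$. Let $\mu:=dG$.

If $I$ is a dyadic interval of length $2^{-k}$, then $\mu(I)=\int_IF_k$, and by \eqref{ab} the oscillation of $F_k$ on $I$ is at most $Ca_k$. So at every point $y$ where $G$ is differentiable, both $F_k(y)$ and the infimum of $F_k$ on the interval $I$ containing $y$ tend to $G'(y)$. If $G'(y)>0$, it follows that $y\in E_k$ for all large $k$, and therefore that $\sum b_kh(2^ky)$ converges. Now
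\[
\sum_{k=0}^Nb_kh(2^ky)=\frac12\sum_{k=0}^Nc_k\sin(2\pi2^ky)+O(b_N).
\]
By Zygmund's theorem \cite[Chapter~V, \S6]{Zy}, a lacunary trigonometric series which converges on a set of positive measure has square summable coefficients. Hence $G'=0$ almost everywhere, that is, $\mu$ is singular.

\emph{Step 2: the solution.} Fix a unit vector $\eta$ and let $w_k(\cdot,t)$ be the Poisson integral of $x\mapsto g_k(x_1)\eta$. Since $g_k=G_k'$, \eqref{K1} gives
\begin{equation}\label{wk}
|\nabla^mw_k|\le C_m2^{-k}b_k\,t^{-m-1},\qquad m\ge0 .
\end{equation}
Thus $u:=\eta+\sum_kw_k$ is a null-solution. It tends to $\eta$ as $t\to\infty$, so $u\not\equiv0$.

The H\"older seminorm of order $1/2$ of $g_k'$ is at most $C2^{3k/2}b_k$. Since $w_k$ depends only on $(x_1,t)$, the equation, \eqref{K1} and the cancellation of $\nabla K$ give
\[
|\nabla^2w_k|\le C|\nabla\partial_1w_k|\le C2^{3k/2}b_k\,t^{-1/2}.
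\]
Integrating down from height $2^{-k}$ and using \eqref{wk}, we get $|\nabla w_k|\le C2^kb_k$ for $t\le2^{-k}$. Hence, for $2^{-m-1}<t\le2^{-m}$ with $m\ge0$, \eqref{ab} yields
\[
|\nabla u|\le C\sum_{k\le m}2^kb_k+Ct^{-2}\sum_{k>m}2^{-k}b_k\le C\,\frac{\omega(t)}{t}.
\]
For $t>1$, \eqref{wk} gives $|\nabla u|\le C\omega(1)t^{-2}\le C\omega(t)/t$. So $\car{u}{\omega,\infty}\le C$.

Finally, $u$ is the limit of the Poisson integrals of $F_k(x_1)\eta$. By \eqref{K1} and the uniform convergence of the primitives,
\[
|u(x,t)|\le C\lim_{k\to\infty}\int_\R\frac{t\,F_k(y)\,dy}{t^2+(x_1-y)^2}=C\int_\R\frac{t\,d\mu(y)}{t^2+(x_1-y)^2}.
\]
As $\mu$ is singular, the classical Fatou theorem shows that the right side has nontangential limit zero for almost every $x_1$.
\end{proof}

\section{Well-Posedness Results}\label{s6}

We begin with the solvability criterion for an individual datum.

\begin{proof}[Proof of Theorem~\ref{traces}]
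As explained at the end of Section~\ref{s3}, we may assume that $\omega=\omega_*$, $p=1$ and $q=2$. When $\cH_\omega(f)<\infty$, Proposition~\ref{exist} gives existence in all three problems, together with the upper bounds.

Proposition~\ref{fatou} gives the first assertion of (a). Now let $u$ solve (MC$_2$), or (H), or (MC$_\infty$) with \eqref{S} in force. Then $u=\cP f-t\eta$ by Proposition~\ref{fatou}, and $\car{u}{\omega,\infty}<\infty$ by Proposition~\ref{apriori}(a). The second fact forces $\partial_tu\to0$ as $t\to\infty$, which determines $\eta$. This proves uniqueness. By \eqref{P2},
\begin{equation}\label{Hbound}
\cH_\omega(f)\le2\car{u}{\omega,\infty}+C\|f\|_{\omega,1}.
\end{equation}
So the condition $\cH_\omega(f)<\infty$ is necessary. The lower bounds in (a) and (b) follow from \eqref{Hbound} and Propositions~\ref{apriori}(a) and~\ref{fatou}. If \eqref{S} fails, Proposition~\ref{nonuniq} shows that uniqueness fails in (MC$_\infty$).
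\end{proof}

In the next result nothing is assumed about $L$.

\begin{proposition}\label{necL}
If {\rm(H)}, or {\rm(MC$_q$)} for some $q\in\cQ\cup\{\infty\}$, is uniquely solvable, then \eqref{sub} holds and $L$ is regularly elliptic.
\end{proposition}

\begin{proof}
In this proof constants may depend on all the objects involved. We have $\omega(t)\ge c\min\{t,1\}$. So bounded Lipschitz functions lie in $\Hol^\omega$, and on $\R^d$ also in $\E^{\omega,p}$. Likewise, if $v$ and $v'$ decay exponentially, then $e^{ix\cdot\xi}v(t)$ has finite seminorm in each of our problems. If \eqref{sub} fails, then $\omega(t)\ge ct$ for all $t$, and $u=t\eta$ contradicts uniqueness. Hence \eqref{sub} holds.

Fix $\xi\in\R^d\setminus\{0\}$ and put $D_\xi(z):=\det L(i\xi,z)$. Suppose that $D_\xi\equiv0$. Then $L(i\xi,z)w(z)\equiv0$ for some nonzero polynomial vector $w$. For $0\ne\phi\in\mathscr C_c^\infty(0,\infty)$, the nonzero function $e^{ix\cdot\xi}w(\partial_t)\phi(t)$ contradicts uniqueness. So $D_\xi\not\equiv0$.

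By the Smith normal form, the solutions of $L(i\xi,\partial_t)v=0$ therefore form a finite-dimensional space of exponential polynomials. The subspace $V(\xi)$ of decaying solutions has dimension equal to the number of zeros of $D_\xi$ in $\{\Re z<0\}$, counted with multiplicity. By uniqueness, the map $v\mapsto v(0)$ is injective on $V(\xi)$.

Given $\eta\in\C^M$, let $u$ be the solution with datum $e^{ix\cdot\xi}\eta$. For each $y$, the function $e^{-iy\cdot\xi}u(x+y,t)$ solves the same problem. Hence $u=e^{ix\cdot\xi}v(t)$, where $L(i\xi,\partial_t)v=0$ and $v(0)=\eta$.

\emph{Problem} (MC$_q$). The finiteness of $\car{u}{\omega,q}$ gives $\fint_{\ell/2}^\ell|v|^2\le C\omega(\ell)^2/\ell^2$, so these means have lower limit zero as $\ell\to\infty$. Suppose that $v$ has an exponent $z_0$ with $\Re z_0\ge0$. Then $\pi(\partial_t)v=e^{z_0t}\zeta$ for some scalar polynomial $\pi$ and some vector $\zeta\ne0$. The space of solutions is finite-dimensional and translation invariant, so
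\[
|\zeta|^2\le|\pi(\partial_t)v(s)|^2\le C\int_s^{s+1}|v|^2,\qquad s\ge0 .
\]
This is a contradiction. Hence $v\in V(\xi)$, and $v\mapsto v(0)$ is a bijection from $V(\xi)$ onto $\C^M$.

This holds for both $\xi$ and $-\xi$, and $D_{-\xi}(-z)=D_\xi(z)$. So $D_\xi$, whose degree is at most $2M$, has $M$ zeros on each side of the imaginary axis. It thus has no imaginary zeros, and its coefficient $\det A_{nn}$ of $z^{2M}$ is nonzero. This is (E). Bounded solutions then belong to $V(\xi)$, and (SL) follows.

\emph{Problem} (H). Comparing $u(x+y,t)$ with $u(x,t)$, where $y\cdot\xi=\pi$, shows that $v$ is bounded. If (E) holds, bounded solutions belong to $V(\xi)$, and (SL) follows. It remains to prove (E).

Suppose that $L(\xi,\tau)\zeta=0$ with $(\xi,\tau)\in\R^n\setminus\{0\}$ and $\zeta\ne0$. Then $g(x\cdot\xi+t\tau)\zeta$ solves (H) for every smooth bounded Lipschitz function $g$. If $\xi=0$, the choice $g=\sin$ contradicts uniqueness. If $\xi\ne0$, let $u$ be the solution with datum $|\sin(x\cdot\xi)|\zeta$, and let $\phi_\varepsilon$ be a standard mollifier on $\R^d$. By uniqueness,
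\[
(\phi_\varepsilon*u)(x,t)=g_\varepsilon(x\cdot\xi+t\tau)\zeta,\qquad g_\varepsilon(s):=\int\phi_\varepsilon(y)\,|\sin(s-y\cdot\xi)|\,dy .
\]
Letting $\varepsilon\to0$ gives $u=|\sin(x\cdot\xi+t\tau)|\zeta$, which is not smooth. This contradiction proves (E).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Necessity in} (a)--(c). Suppose that one of the problems is uniquely solvable. By Proposition~\ref{necL}, $L$ is regularly elliptic and \eqref{sub} holds, so we may assume that $\omega=\omega_*$. In the case of (MC$_\infty$), Theorem~\ref{traces}(c) gives \eqref{S}. In all cases the datum $f_0$ of Lemma~\ref{test} has a solution. Hence $\cH_\omega(f_0)<\infty$, and \eqref{Z} holds.

\emph{Sufficiency and estimates.} Let $L$ be regularly elliptic and assume \eqref{Z}. Then \eqref{sub} holds, and again we may take $\omega=\omega_*$. Note that $Z_\omega\ge1$. Theorem~\ref{traces}, Lemma~\ref{test} and Proposition~\ref{exist} give unique solvability (under \eqref{S} in case (c)), the formula $u=P_t*f$, and the stated inequalities.

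Let $B$ be the norm of the solution map. We have just shown that $B\le CZ_\omega$. Applying \eqref{Hbound} and Proposition~\ref{apriori}(a) with the datum $f_0$ gives $Z_\omega\le C(1+B)$. For a fixed unit vector $\eta$, the datum $f=e^{ix_1}\eta$ satisfies $[f]_\omega\le2/\omega(1)$. Its solution $u=e^{ix_1}e^{t\Lambda(e_1)}\eta$ satisfies $\car{u}{\omega,\infty}\ge c/\omega(1)$. Thus $B\ge c$, and so $B\approx Z_\omega$.

\emph{The reverse estimate in} (c). If \eqref{D} holds, then
\begin{equation}\label{point}
S_Qu\le\Big(\int_0^{\ell(Q)}\omega(t)^2\frac{dt}{t}\Big)^{1/2}\car{u}{\omega,\infty}\le C_\omega\,\omega(\ell(Q))\car{u}{\omega,\infty},
\end{equation}
and the reverse estimate follows from (b). Conversely, given $R>0$ and $N\in\mathbb N$, let $f:=\sum_{k=0}^{N-1}e^{2\pi i2^kx_1/R}\eta$. By \eqref{symb} and \eqref{qc},
\[
t|\nabla u|\le C\sum_{k=0}^{N-1}\frac{2^kt}{R}\,e^{-c2^kt/R}\le C\min\Big\{1,\frac{2^Nt}{R}\Big\}\le C\,\frac{\omega(t)}{\omega(2^{-N}R)} .
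\]
Orthogonality on a cube of side-length $R$ gives $\|f\|_{\omega,2}\ge\sqrt N/\omega(R)$. The reverse estimate thus implies $\sqrt N\,\omega(2^{-N}R)\le C_\omega\,\omega(R)$ for all $R$ and $N$. Taking $N$ large and using Lemma~\ref{reg}(c), we obtain \eqref{D}.

\emph{Proof of} (d). By Lemma~\ref{reg} we may take $\omega=\omega_*$ and $p=1$, and the inclusion $\Hol^\omega\subset\E^{\omega,1}$ always holds. Assume \eqref{D}, and let $x,y$ be Lebesgue points of $f$ with $r:=|x-y|$. Telescoping gives
\[
|f(x)-f(y)|\le C\|f\|_{\omega,1}\sum_{j\ge0}\omega(2^{-j}r)\le C_\omega\|f\|_{\omega,1}\,\omega(r).
\]
So $f$ has a representative in $\Hol^\omega$. Conversely, if the spaces coincide, the closed graph theorem (modulo constants) gives $[f]_\omega\le C_\omega\|f\|_{\omega,1}$. The function $f=\log(r+|x_1|)\,\eta$ has BMO seminorm at most $C$ and Lipschitz constant $1/r$. So $\|f\|_{\omega,1}\le C/\omega(r)$ by \eqref{qc}. Comparing $f(\lambda re_1)$ with $f(0)$ gives $\omega(r)\log(1+\lambda)\le C_\omega\,\omega(\lambda r)$. Taking $\lambda$ large and using Lemma~\ref{reg}(c), we obtain \eqref{D}.
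\end{proof}

We next show that $\exp_2$ is the optimal endpoint in Theorem~\ref{main}(b).

\begin{proposition}\label{gamma}
Let $L$ be regularly elliptic, assume \eqref{Z}, and let $\gamma>2$. An estimate $\car{P_t*f}{\omega,\exp_\gamma}\le C_{\omega,\gamma}\|f\|_{\omega,p}$ holds for all $f\in\E^{\omega,p}$ if and only if \eqref{D} holds.
\end{proposition}

\begin{proof}
Sufficiency follows from \eqref{point}, applied to $\omega_*$, and Theorem~\ref{main}(c). For necessity, let $\eta$ be a unit eigenvector of $\Lambda(e_1)$ with eigenvalue $-\sigma$, so that $\Re\sigma>0$. By \eqref{fact}, $L(e_1,i\sigma)\eta=0$. Hence, for $r>0$,
\[
u(x,t):=\log(x_1+i\sigma t+ir)\,\eta
\]
is a null-solution, and $|\nabla u|\approx(|x_1|+t+r)^{-1}$. On a cube $Q$ of side-length $\ell$ we get $(S_Qu)^2\le C\min\{\ell^2/r^2,\log(1+\ell/|x_1|)\}$. Therefore $\car{u}{\omega_*,2}\le C/\omega_*(r)$. By Theorems~\ref{traces} and~\ref{main}, $u=P_t*f$ with $\|f\|_{\omega,p}\le C/\omega_*(r)$.

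Now take $Q=[0,e^Nr]^d$ with $N\ge1$. On the part of $Q$ where $x_1<r$, which has relative measure $e^{-N}$, we have $S_Qu\ge c\sqrt N$. So the Orlicz mean of $S_Qu$ is at least $cN^{1/2-1/\gamma}$. The assumed estimate gives
\[
N^{1/2-1/\gamma}\,\omega_*(r)\le C_{\omega,\gamma}\,\omega(e^Nr),\qquad r>0 .
\]
By Lemma~\ref{reg}(a) we may replace $\omega$ by $\omega_*$ on the right. Taking $N$ large and using Lemma~\ref{reg}(c), we obtain \eqref{D}.
\end{proof}

\begin{example}\label{ex}
We recall why a Legendre-Hadamard system is regularly elliptic. Condition (E) is immediate. Let $v$ be a bounded solution of $L(i\xi,\partial_t)v=0$ with $v(0)=0$. It decays exponentially, so its extension by zero lies in $H^1(\R)$. Testing the equation with $v$ gives $\int_\R\langle L(\xi,\tau)\widehat v(\tau),\widehat v(\tau)\rangle\,d\tau=0$, whence $v=0$. So the stable subspaces for $\xi$ and $-\xi$ have dimension at most $M$. Their dimensions add up to $2M$, and (SL) follows.

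Now consider the Lam\'e system $\mu\Delta+(\lambda+\mu)\nabla\operatorname{div}$ with $\lambda,\mu\in\C$. Condition (E) means that $\mu(\lambda+2\mu)\ne0$, and then the stable subspace has dimension $n$. With $\zeta:=(i\xi,-|\xi|)$, $\eta\in\C^n$ and $b\in\C$, the function $(\eta+bt\zeta)e^{-t|\xi|}$ is a solution exactly when
\[
b\,(\lambda+3\mu)|\xi|=(\lambda+\mu)\,\zeta\cdot\eta .
\]
If $\lambda+3\mu\neq0$, every $\eta$ is attained and (SL) holds. Otherwise $\eta=0$, $b=1$ violates (SL). Thus, under \eqref{Z}, problems (H) and (MC$_q$) with $q\in\cQ$ are well-posed for this system if and only if
\[
\mu(\lambda+2\mu)(\lambda+3\mu)\ne0 .
\]
The Legendre-Hadamard condition requires $\Re\mu>0$ and $\Re(\lambda+2\mu)>0$.
\end{example}

\appendix
\section{A John-Nirenberg Type Lemma}\label{app}

The following stopping-time argument is of the kind used in \cite{JN} and \cite[Appendix~A]{MMM}. We apply it to the square of $S_Qu$, which accounts for the exponent $2$ in $\exp_2$. Cubes are taken half-open.

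\begin{lemma}\label{JNlem}
Let $h:Q\times(0,\ell(Q)]\to[0,1]$ be continuous, with $|h(x,t)-h(y,t)|\le|x-y|/t$. For each dyadic subcube $R$ of $Q$ put $I_R(x):=\int_0^{\ell(R)}h(x,t)\,dt/t$, and assume that $|\{x\in R:I_R(x)>1\}|\le|R|/2$. Then, with $N:=2+\sqrt d$, for every such $R$,
\[
|\{x\in R:I_R(x)>mN\}|\le2^{-m}|R|,\qquad m=0,1,2,\dots
\]
\end{lemma}

\begin{proof}
Fix $R$. For a dyadic cube $R'\subseteq R$ put $J_{R'}(x):=\int_{\ell(R')}^{\ell(R)}h(x,t)\,dt/t$. The oscillation of $J_{R'}$ on $R'$ is at most $\sqrt d$. Let $\{R_j\}$ be the maximal dyadic cubes $R'\subset R$ such that $J_{R'}>1$ throughout $R'$. They lie in $\{I_R>1\}$, so $\sum_j|R_j|\le|R|/2$.

If $R'$ is not contained in any $R_j$, then $J_{R'}\le1+\sqrt d$ on $R'$. Letting $R'$ shrink to a point shows that $I_R\le N$ outside $\bigcup_jR_j$. Taking $R'$ to be the parent of $R_j$ shows that $J_{R_j}\le1+\sqrt d+\log2\le N$ on $R_j$. Hence, for $m\ge1$,
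\[
\{x\in R:I_R>mN\}\subseteq\bigcup_j\{x\in R_j:I_{R_j}>(m-1)N\}.
\]
The claim follows by induction on $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{BS} N. K. Bari and S. B. Stechkin, \emph{Best approximations and differential properties of two conjugate functions}, Trudy Moskov. Mat. Obshch. 5 (1956), 483--522.

\bibitem{CHMPZ} M. Cao, P. Hidalgo-Palencia, J. M. Martell, C. Prisuelos-Arribas and Z. Zhao, \emph{Elliptic operators in rough sets, and the Dirichlet problem with boundary data in H\"older spaces}, arXiv:2311.03270.

\bibitem{DMMM} M. Dindo\v{s}, D. Mitrea, I. Mitrea and M. Mitrea, \emph{The Green function for elliptic systems in the upper-half space}, arXiv:2603.11251.

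\bibitem{FJN} E. B. Fabes, R. L. Johnson and U. Neri, \emph{Spaces of harmonic functions representable by Poisson integrals of functions in BMO and $\mathcal L_{p,\lambda}$}, Indiana Univ. Math. J. 25 (1976), 159--170.

\bibitem{HSV} E. Harboure, O. Salinas and B. Viviani, \emph{A look at $BMO_\varphi(\omega)$ through Carleson measures}, J. Fourier Anal. Appl. 13 (2007), 267--284.

\bibitem{JN} F. John and L. Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. 14 (1961), 415--426.

\bibitem{Ka} J.-P. Kahane, \emph{Trois notes sur les ensembles parfaits lin\'eaires}, Enseign. Math. 15 (1969), 185--192.

\bibitem{KKPT} C. Kenig, H. Koch, J. Pipher and T. Toro, \emph{A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations}, Adv. Math. 153 (2000), 231--298.

\bibitem{MMM} J. J. Mar\'in, J. M. Martell and M. Mitrea, \emph{The generalized H\"older and Morrey-Campanato Dirichlet problems for elliptic systems in the upper-half space}, arXiv:1804.07623.

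\bibitem{MMMM} J. M. Martell, D. Mitrea, I. Mitrea and M. Mitrea, \emph{The BMO-Dirichlet problem for elliptic systems in the upper-half space and quantitative characterizations of VMO}, arXiv:1605.08326.

\bibitem{Mi} D. Mitrea, \emph{Distributions, Partial Differential Equations, and Harmonic Analysis}, Springer, 2013.

\bibitem{Sh} H. S. Shapiro, \emph{Monotonic singular functions of high smoothness}, Michigan Math. J. 15 (1968), 265--275.

\bibitem{Sm} W. S. Smith, \emph{$BMO(\rho)$ and Carleson measures}, Trans. Amer. Math. Soc. 287 (1985), 107--126.

\bibitem{Sp} S. Spanne, \emph{Some function spaces defined using the mean oscillation over cubes}, Ann. Scuola Norm. Sup. Pisa 19 (1965), 593--608.

\bibitem{SZ} E. M. Stein and A. Zygmund, \emph{On the differentiability of functions}, Studia Math. 23 (1964), 247--283.

\bibitem{Zy} A. Zygmund, \emph{Trigonometric Series}, Vol.~I, 2nd ed., Cambridge University Press, 1959.

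\end{thebibliography}

\end{document}
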